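\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dD}{\partial\mathbb{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title{Spatial isomorphisms of Sedlock algebras via defect operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Truncated Toeplitz operator, model space, compressed shift, defect operator, spatial isomorphism.}
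\subjclass[2020]{47A45, 47B35}

\begin{abstract}
We give a short proof of the theorem of Garcia, Ross, and Wogen which classifies the maximal algebras of truncated Toeplitz operators up to spatial isomorphism. The key step is a computation with a $2 \times 2$ unitary matrix. A separate argument extends their result on isometric isomorphisms to all inner functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\D$ is the open unit disk, $H^2$ and $H^\infty$ are its Hardy spaces, $L^2 := L^2(\dD)$, and inner functions are assumed to be non-constant. The \emph{model space} of an inner function $\Theta$ is
\[
\K_\Theta := H^2 \ominus \Theta H^2 .
\]
Its reproducing kernels and its conjugation are given by
\[
k_\lambda(z) = k_\lambda^\Theta(z) := \frac{1 - \overline{\Theta(\lambda)}\Theta(z)}{1 - \overline{\lambda} z},
\qquad Cf := \overline{zf}\,\Theta ,
\]
so that $Ck_0 = (\Theta - \Theta(0))/z$. Write $P_\Theta : L^2 \to \K_\Theta$ for the orthogonal projection. A function $\phi \in L^2$ determines the \emph{truncated Toeplitz operator}
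\[
A_\phi f = A_\phi^\Theta f := P_\Theta(\phi f), \qquad f \in \K_\Theta \cap H^\infty ,
\]
and those $A_\phi$ which extend boundedly to $\K_\Theta$ form a linear space $\T_\Theta$. See \cite{GR, Sarason} for background. For two operators, or two sets of operators, $X \cong Y$ means that $UXU^* = Y$ for some unitary $U$. Sets related in this way are called \emph{spatially isomorphic}.

N.~Sedlock \cite{Sed} showed that the maximal algebras in $\T_\Theta$ form a family $\B_\Theta^a$ indexed by $a \in \widehat{\C} := \C \cup \{\infty\}$. The main theorem of Garcia, Ross, and Wogen \cite{GRW} says that, for $a_1, a_2 \in \D$, one has $\B_{\Theta_1}^{a_1} \cong \B_{\Theta_2}^{a_2}$ exactly when
\begin{equation}\label{eq-GRW}
\Theta_1 = b_{-a_1} \circ (\zeta b_{a_2}) \circ \Theta_2 \circ \psi,
\qquad b_a(z) := \frac{z-a}{1-\overline{a}z},
\end{equation}
for some $\zeta \in \dD$ and some disk automorphism $\psi$. There are parallel criteria for parameters outside the closed disk.

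Their proof, the only one known to us, first extends a spatial isomorphism of the algebras to one of the full spaces $\T_{\Theta_1}$ and $\T_{\Theta_2}$. This takes a density theorem which depends on the duality theory of Baranov, Bessonov, and Kapustin \cite{BBK}. It then uses the lengthy analysis of spatial isomorphisms between such spaces due to Cima, Garcia, Ross, and Wogen \cite{CGRW}, together with a calculus of words in three families of unitary operators.

The purpose of this note is to show that these steps can all be omitted. For $a \notin \dD$, the algebra $\B_\Theta^a$ is a copy of the commutant of a compressed shift. A spatial isomorphism between two such algebras therefore places two \emph{commuting} compressed shifts $S$ and $T$ on a single Hilbert space. Both $I - SS^*$ and $I - TT^*$ have rank one, and expanding $I - (ST)(ST)^*$ in two ways shows that $T = \psi(S)$ for a disk automorphism $\psi$. This is the $\psi$ in \eqref{eq-GRW}.

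The two-way expansion is a known device. It underlies And\^o's dilation theorem \cite{Ando}, and our Lemma \ref{L-key} is the rank-one case of a transfer function construction found in the work of Agler and McCarthy \cite{AM} and of Das and Sarkar \cite[Sect.~2 and Thm.~3.1]{DS}. Our contribution is to notice that this case, which has a direct proof of a few lines, settles the classification. The only theorem that we quote along the way is Sedlock's description of $\B_\Theta^a$ as a commutant, which is also a starting point of \cite{GRW}. The standard facts that we need are proved in Sections \ref{S-Sedlock} and \ref{S-Basic}, and the argument itself is in Section \ref{S-Main}.

The authors of \cite{GRW} also ask whether isometrically isomorphic Sedlock algebras must be spatially isomorphic, and they answer this for finite Blaschke products with distinct zeros. In Section \ref{S-Iso}, which is not needed for the main theorem, we show that the answer is always yes.

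\section{Sedlock algebras and compressed shifts}\label{S-Sedlock}

The \emph{Sedlock algebra} with parameter $a \in \C$ is
\[
\B_\Theta^a := \left\{ A_{\phi + a\overline{A_z C\phi} + c} \in \T_\Theta : \phi \in \K_\Theta,\ c \in \C \right\},
\]
and $\B_\Theta^\infty := (\B_\Theta^0)^*$ consists of the co-analytic truncated Toeplitz operators. With the convention $(f \otimes g)h = \inner{h,g}f$, the \emph{compressed shift} and its perturbations are
\[
S_\Theta := A_z^\Theta, \qquad
S_\Theta^a := S_\Theta + \frac{a}{1 - a\overline{\Theta(0)}}\, k_0 \otimes Ck_0, \quad |a| \leq 1 .
\]
We work only with the following description of $\B_\Theta^a$ \cite[Sect.~4]{Sed}, in which a prime denotes the commutant and $1/\infty = 0$.

\begin{Theorem}[Sedlock]\label{T-Sedlock}
If $|a| \leq 1$, then $\B_\Theta^a = \{S_\Theta^a\}'$. If $1 < |a| \leq \infty$, then $\B_\Theta^a = \{(S_\Theta^{1/\overline{a}})^*\}'$.
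\end{Theorem}

Let $u$ be inner. Multiplication by $\phi \in H^\infty$ preserves $uH^2$, so $A_\phi^u P_u f = P_u(\phi f)$ for $f \in H^2$. Hence $\phi \mapsto A_\phi^u$ is a unital homomorphism on $H^\infty$, and $\psi(S_u) = A_\psi^u$ for each disk automorphism $\psi$. Since $k_0 = P_u 1$, we also get $S_u^n k_0 = P_u z^n$. Thus the Taylor coefficients of $f \in \K_u$ are
\begin{equation}\label{eq-Taylor}
\widehat{f}(n) = \inner{f, S_u^n k_0}, \qquad n \geq 0,
\end{equation}
and in particular $k_0$ is a cyclic vector for $S_u$. Finally, $S_u^* f = (f - f(0))/z$ gives $S_u S_u^* f = f - f(0)k_0$, that is,
\begin{equation}\label{eq-Defect}
I - S_u S_u^* = k_0 \otimes k_0 .
\end{equation}
These two formulas yield the classical fact that $S_u$ determines $u$.

\begin{Lemma}\label{L-unique}
If $u$ and $v$ are inner and $S_u \cong S_v$, then $u = \zeta v$ for some $\zeta \in \dD$.
\end{Lemma}

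\begin{proof}
Let $US_vU^* = S_u$ with $U$ unitary. By \eqref{eq-Defect}, we can multiply $U$ by a unimodular constant to arrange that $Uk_0^v = k_0^u$. Then \eqref{eq-Taylor} shows that $Uf = f$ for all $f \in \K_v$. Hence $\K_u = \K_v$ and $uH^2 = vH^2$. So $u/v$ and its complex conjugate $v/u$ both lie in $H^2$, and $u/v$ is constant.
\end{proof}

\section{Basic unitary equivalences}\label{S-Basic}

Put $u^\#(z) := \overline{u(\overline{z})}$. The equivalences below are well known. The first comes from the Crofoot transform \cite{Crofoot}, \cite[Sect.~13]{Sarason}. The other two belong to the model theory of contractions \cite[Ch.~VI]{NF}, and we verify them with the unitary operators used in \cite[Sect.~4]{CGRW}.

\begin{Proposition}\label{P-basic}
Let $u$ be inner, $a \in \D$, and $\psi$ a disk automorphism. Then
\begin{enumerate}
\item $S_u^a \cong S_{b_a \circ u}$,
\item $S_u^* \cong S_{u^\#}$,
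\item $\psi(S_u) \cong S_{u \circ \psi^{-1}}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $v = b_a \circ u$ and $g = \sqrt{1-|a|^2}/(1 - \overline{a}u)$. Substitution gives $k_\lambda^v = \overline{g(\lambda)}\, g\, k_\lambda^u$, so multiplication by the zero-free function $g$ is a unitary operator from $\K_u$ onto $\K_v$. It intertwines the adjoints of the operators in question, because for $f \in \K_u$
\[
\frac{S_v^*(gf)}{g}
= \frac{f - f(0)g(0)/g}{z}
= \frac{f - f(0)}{z} + \frac{\overline{a} f(0)}{1 - \overline{a}u(0)} \cdot \frac{u - u(0)}{z}
= (S_u^a)^* f .
\]

(ii) The unitary operator $[Vf](z) = \overline{z} f(\overline{z}) u^\#(z)$ on $L^2$ sends $uz^n$ to $\overline{z}^{n+1}$ and $\overline{z}^{n+1}$ to $u^\# z^n$ for $n \geq 0$. Taking orthogonal complements, we get $V\K_u = \K_{u^\#}$. Compressing the identity $V(\overline{z}f) = zVf$ now gives $VS_u^* = S_{u^\#}V$ on $\K_u$.

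(iii) By a change of variables, $Vf = \sqrt{\psi'}\,(f \circ \psi)$ is unitary on $H^2$. If $v = u \circ \psi^{-1}$, then $V(vH^2) = uH^2$ and so $V\K_v = \K_u$. Compressing the identity $V(zf) = \psi Vf$ gives $VS_v = \psi(S_u)V$ on $\K_v$.
\end{proof}

To treat all parameters off the circle at once, set
\[
\Theta_a :=
\begin{cases}
b_a \circ \Theta & \text{if } |a| < 1,\\
b_{1/a} \circ \Theta^\# & \text{if } 1 < |a| \leq \infty .
\end{cases}
\]
In the second case $\Theta_a = (b_{1/\overline{a}} \circ \Theta)^\#$. Theorem \ref{T-Sedlock} and parts (i) and (ii) of Proposition \ref{P-basic} therefore give
\begin{equation}\label{eq-Reduce}
\B_\Theta^a \cong \{S_{\Theta_a}\}', \qquad a \in \widehat{\C} \setminus \dD .
\end{equation}

\section{Spatial isomorphisms}\label{S-Main}

\begin{Theorem}[Garcia--Ross--Wogen]\label{T-main}
Let $\Theta_1, \Theta_2$ be inner, let $a_1, a_2 \in \widehat{\C} \setminus \dD$, and put $u = (\Theta_1)_{a_1}$ and $v = (\Theta_2)_{a_2}$. Then $\B_{\Theta_1}^{a_1} \cong \B_{\Theta_2}^{a_2}$ if and only if
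\begin{equation}\label{eq-Main}
u = \zeta\, v \circ \psi
\end{equation}
for some $\zeta \in \dD$ and some disk automorphism $\psi$.
\end{Theorem}

Since $b_a^{-1} = b_{-a}$, condition \eqref{eq-Main} is \eqref{eq-GRW} when $a_1, a_2 \in \D$. In the other cases it reads
\begin{align*}
\Theta_1^\# &= b_{-1/a_1} \circ (\zeta b_{1/a_2}) \circ \Theta_2^\# \circ \psi && \text{if } |a_1|, |a_2| > 1,\\
\Theta_1 &= b_{-a_1} \circ (\zeta b_{1/a_2}) \circ \Theta_2^\# \circ \psi && \text{if } |a_1| < 1 < |a_2| .
\end{align*}
Thus Theorem \ref{T-main} is \cite[Thm.~4.28]{GRW}, and taking $\Theta_1 = \Theta_2$ gives \cite[Thm.~4.4 and Cor.~4.8]{GRW}. Its proof rests on the following lemma.

\begin{Lemma}\label{L-key}
Let $u$ be inner and $T \in \{S_u\}'$. If $I - TT^* = \ell \otimes \ell$ for some nonzero $\ell \in \K_u$, then $T = \psi(S_u)$ for some disk automorphism $\psi$.
\end{Lemma}

\begin{proof}
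Write $S = S_u$ and $k = k_0$. Since $ST = TS$, both sides of
\[
(I - SS^*) + S(I - TT^*)S^* = (I - TT^*) + T(I - SS^*)T^*
\]
equal $I - (ST)(ST)^*$. By \eqref{eq-Defect}, this says that
\begin{equation}\label{eq-Ando}
k \otimes k + S\ell \otimes S\ell = \ell \otimes \ell + Tk \otimes Tk .
\end{equation}
Comparing quadratic forms, we see that
\[
\begin{pmatrix} \inner{k,f} \\ \inner{S\ell,f} \end{pmatrix}
\longmapsto
\begin{pmatrix} \inner{\ell,f} \\ \inner{Tk,f} \end{pmatrix},
\qquad f \in \K_u,
\]
is a well-defined linear isometry on a subspace of $\C^2$. Extend it to a $2 \times 2$ unitary matrix. The rows of any such matrix have the form $(\alpha, \overline{c})$ and $\eta(-c, \overline{\alpha})$, where $|\alpha|^2 + |c|^2 = |\eta| = 1$. As $f$ is arbitrary,
\begin{equation}\label{eq-System}
\ell = \alpha k + \overline{c}S\ell, \qquad Tk = \eta(-ck + \overline{\alpha}S\ell).
\end{equation}

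Suppose that $|c| = 1$. Then $\ell = \overline{c}P_u(z\ell)$, so $P_u$ preserves the norm of $z\ell$ and hence fixes it. This gives $(1 - \overline{c}z)\ell = 0$, although $\ell \neq 0$. Thus $|c| < 1$, and the first equation in \eqref{eq-System} yields $\ell = \alpha(I - \overline{c}S)^{-1}k$. The second becomes
\[
Tk = \eta\left[-cI + (1 - |c|^2)S(I - \overline{c}S)^{-1}\right]k = \eta\, b_c(S)k .
\]
The operators $T$ and $\eta b_c(S)$ commute with $S$ and agree on its cyclic vector $k$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
By \eqref{eq-Reduce}, we may replace the two algebras by $\{S_u\}'$ and $\{S_v\}'$.

$(\Leftarrow)$ If \eqref{eq-Main} holds, then $S_v = S_{u \circ \psi^{-1}} \cong \psi(S_u)$ by Proposition \ref{P-basic}(iii). Each of $S_u$ and $\psi(S_u)$ is a rational function of the other, so they have the same commutant. Hence $\{S_v\}' \cong \{S_u\}'$.

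$(\Rightarrow)$ Let $U$ be unitary with $U\{S_v\}'U^* = \{S_u\}'$. Then $T := US_vU^*$ commutes with $S_u$, and \eqref{eq-Defect} gives $I - TT^* = \ell \otimes \ell$ with $\ell = Uk_0^v \neq 0$. By Lemma \ref{L-key} and Proposition \ref{P-basic}(iii),
\[
S_v \cong T = \psi(S_u) \cong S_{u \circ \psi^{-1}}
\]
for some disk automorphism $\psi$. Lemma \ref{L-unique} gives $u \circ \psi^{-1} = \zeta v$, which is \eqref{eq-Main}.
\end{proof}

\begin{Remark}
The proof of $(\Rightarrow)$ used only the inclusion $U\{S_v\}'U^* \subseteq \{S_u\}'$. So, for parameters off the circle, a Sedlock algebra which is spatially isomorphic to a subalgebra of another is spatially isomorphic to the whole of it.
\end{Remark}

\begin{Remark}\label{R-circle}
For $a \in \dD$, the operator $S_\Theta^a$ is a cyclic unitary \cite{Clark}. Hence $\B_\Theta^a$ is a maximal abelian von Neumann algebra, and the classical theory of such algebras applies \cite[Thm.~4.1]{GRW}. By contrast, every unitary $T \in \{S_u\}'$ is scalar, since \eqref{eq-Ando} with $\ell = 0$ makes $Tk$ a multiple of the cyclic vector $k$. Consequently a Sedlock algebra with parameter on the circle is never spatially isomorphic to one with parameter off the circle, unless the model spaces are one-dimensional.
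\end{Remark}

\section{Isometric isomorphisms and quotient algebras}\label{S-Iso}

By an isomorphism we mean a complex-linear multiplicative bijection. The next theorem removes the hypotheses on $\Theta_1$ and $\Theta_2$ from \cite[Thm.~5.1]{GRW}.

\begin{Theorem}\label{T-iso}
Let $\Theta_1, \Theta_2$ be inner and $a_1, a_2 \in \widehat{\C}$. Every isometric isomorphism $\Phi : \B_{\Theta_2}^{a_2} \to \B_{\Theta_1}^{a_1}$ has the form $\Phi(A) = UAU^*$ with $U$ unitary.
\end{Theorem}

Here we use Sarason's theorem \cite{Sarason67}: each $A \in \{S_u\}'$ equals $A_\phi^u$ for some $\phi \in H^\infty$ with $\norm{\phi}_\infty = \norm{A}$. Since the kernel of $\phi \mapsto A_\phi^u$ on $H^\infty$ is $uH^\infty$, this identifies $\{S_u\}'$ isometrically with $H^\infty/uH^\infty$. When $u$ is a Blaschke product with simple zeros, the quotient is an algebra of functions on the zero set of $u$. Results like Theorem \ref{T-iso} are known for such algebras \cite{DRS}, \cite[Prop.~3.10]{OS}, and as in that setting we shall lift the image of the coordinate function to a self-map of $\D$. For general $u$, the following lemma takes the place of point evaluations.

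\begin{Lemma}\label{L-auto}
Let $u$ and $v$ be inner. If $\Psi : \{S_v\}' \to \{S_u\}'$ is a bounded unital homomorphism and $\Psi(S_v) = S_u$, then $\Psi(A_\phi^v) = A_\phi^u$ for all $\phi \in H^\infty$.
\end{Lemma}

\begin{proof}
The bounded linear map $L(\phi) := \Psi(A_\phi^v) - A_\phi^u$ vanishes on polynomials and satisfies $L(z^n\phi) = S_u^n L(\phi)$. The Fej\'er means $\sigma_n = \sum_{j<n}(1 - j/n)\widehat{\phi}(j)z^j$ are bounded by $\norm{\phi}_\infty$, and $2\sigma_{2n} - \sigma_n$ has the same first $n$ Taylor coefficients as $\phi$. Thus
\[
\phi = 2\sigma_{2n} - \sigma_n + z^n\phi_n, \qquad \phi_n \in H^\infty, \quad \norm{\phi_n}_\infty \leq 4\norm{\phi}_\infty ,
\]
and $L(\phi) = S_u^n L(\phi_n)$. For each $f \in \K_u$ it follows that
\[
\norm{L(\phi)^* f} \leq 4\norm{L}\,\norm{\phi}_\infty \norm{S_u^{*n}f} \to 0 \quad \text{as } n \to \infty. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-iso}]
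By \eqref{eq-Reduce} and Remark \ref{R-circle}, each Sedlock algebra is the commutant of a cyclic operator, which is scalar only if the model space is one-dimensional. So if one of the model spaces is one-dimensional, then both are, and the theorem is trivial. We assume that both have dimension at least two.

Suppose first that $a_1, a_2 \notin \dD$. By \eqref{eq-Reduce}, we may assume that $\Phi$ maps $\{S_v\}'$ onto $\{S_u\}'$. Sarason's theorem provides $\psi$ and $\chi$ in the closed unit ball of $H^\infty$ with
\[
\Phi(S_v) = A_\psi^u, \qquad \Phi(A_\chi^v) = S_u .
\]
Neither function is constant, because $S_v$ and $S_u$ are not scalar. Put $c = \chi(0) \in \D$ and write $b_c \circ \chi = z\chi_1$, where $\norm{\chi_1}_\infty \leq 1$. Choose $\omega \in H^\infty$ with $\norm{\omega}_\infty \leq 1$ and $\Phi(A_{\chi_1}^v) = A_\omega^u$. Applying $\Phi$ to $b_c(A_\chi^v) = S_v A_{\chi_1}^v$, we obtain
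\[
A_{b_c}^u = A_{\psi\omega}^u .
\]
Since $\dim \K_u \geq 2$, some nonzero $f \in \K_u$ vanishes at $c$. The function $h = f/b_c \in H^2$ also lies in $\K_u$, since $\inner{h, ug} = \inner{f, ub_c g} = 0$ for $g \in H^2$. Now $P_u(\psi\omega h) = P_u(b_c h) = f$, while $\norm{\psi\omega h} \leq \norm{h} = \norm{f}$. This forces $\psi\omega h = f$, whence $\psi\omega = b_c$. Therefore $\psi$ and $\omega$ are unimodular almost everywhere on $\dD$. Being a non-constant inner divisor of $b_c$, the function $\psi$ is a disk automorphism.

Let $w = u \circ \psi^{-1}$. Proposition \ref{P-basic}(iii) gives a unitary $U$ with $U^*\psi(S_u)U = S_w$. The map $\Psi(A) := U^*\Phi(A)U$ is an isometric isomorphism of $\{S_v\}'$ onto $\{S_w\}'$ which sends $S_v$ to $S_w$. By Lemma \ref{L-auto}, $\Psi(A_\phi^v) = A_\phi^w$ for all $\phi \in H^\infty$. As $\Psi$ is injective, $vH^\infty = wH^\infty$. Thus $\K_v = \K_w$ and $\Psi$ is the identity, so $\Phi(A) = UAU^*$.

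For the remaining cases, recall that an operator is unitary exactly when it is an invertible contraction with contractive inverse. Commutants are closed under inversion, so $\Phi$ and $\Phi^{-1}$ preserve unitaries. If exactly one of $a_1, a_2$ were on $\dD$, then by Remark \ref{R-circle} exactly one of the algebras would contain a non-scalar unitary, which is impossible. If $a_1, a_2 \in \dD$, then both algebras are maximal abelian von Neumann algebras. They are spanned by their unitaries, and $\Phi(W^*) = \Phi(W)^{-1} = \Phi(W)^*$ for unitary $W$, so $\Phi$ is a $*$-isomorphism. Every $*$-isomorphism between maximal abelian von Neumann algebras is implemented by a unitary operator \cite[Thm.~9.3.1]{KR}.
\end{proof}

Taking $a_1 = a_2 = 0$ in Theorems \ref{T-main} and \ref{T-iso} extends \cite[Cor.~5.4]{GRW} in the same way.

\begin{Corollary}
For arbitrary inner functions $u$ and $v$, the Banach algebras $H^\infty/uH^\infty$ and $H^\infty/vH^\infty$ are isometrically isomorphic exactly when $u = \zeta\, v \circ \psi$ for some $\zeta \in \dD$ and some disk automorphism $\psi$.
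\end{Corollary}

\begin{thebibliography}{99}

\bibitem{AM} J.~Agler and J.~E. McCarthy, \emph{Distinguished varieties}, Acta Math. \textbf{194} (2005), 133--153.

\bibitem{Ando} T.~And\^o, \emph{On a pair of commutative contractions}, Acta Sci. Math. (Szeged) \textbf{24} (1963), 88--90.

\bibitem{BBK} A.~Baranov, R.~Bessonov, and V.~Kapustin, \emph{Symbols of truncated Toeplitz operators}, J. Funct. Anal. \textbf{261} (2011), 3437--3456.

\bibitem{CGRW} J.~A. Cima, S.~R. Garcia, W.~T. Ross, and W.~R. Wogen, \emph{Truncated Toeplitz operators: spatial isomorphism, unitary equivalence, and similarity}, Indiana Univ. Math. J. \textbf{59} (2010), 595--620.

\bibitem{Clark} D.~N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{Crofoot} R.~B. Crofoot, \emph{Multipliers between invariant subspaces of the backward shift}, Pacific J. Math. \textbf{166} (1994), 225--246.

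\bibitem{DS} B.~K. Das and J.~Sarkar, \emph{Ando dilations, von Neumann inequality, and distinguished varieties}, J. Funct. Anal. \textbf{272} (2017), 2114--2131; arXiv:1510.04655.

\bibitem{DRS} K.~R. Davidson, C.~Ramsey, and O.~M. Shalit, \emph{Operator algebras for analytic varieties}, Trans. Amer. Math. Soc. \textbf{367} (2015), 1121--1150.

\bibitem{GR} S.~R. Garcia and W.~T. Ross, \emph{Recent progress on truncated Toeplitz operators}, arXiv:1108.1858.

\bibitem{GRW} S.~R. Garcia, W.~T. Ross, and W.~R. Wogen, \emph{Spatial isomorphisms of algebras of truncated Toeplitz operators}, Indiana Univ. Math. J. \textbf{59} (2010), 1971--2000. Results are numbered as in arXiv:1011.0945.

\bibitem{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

\bibitem{OS} D.~Ofek and G.~Sofer, \emph{Three classification results in the theory of weighted Hardy spaces on the ball}, arXiv:2010.03540.

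\bibitem{Sarason67} D.~Sarason, \emph{Generalized interpolation in $H^\infty$}, Trans. Amer. Math. Soc. \textbf{127} (1967), 179--203.

\bibitem{Sarason} D.~Sarason, \emph{Algebraic properties of truncated Toeplitz operators}, Oper. Matrices \textbf{1} (2007), 491--526.

\bibitem{Sed} N.~A. Sedlock, \emph{Algebras of truncated Toeplitz operators}, Oper. Matrices \textbf{5} (2011), 309--326; arXiv:1011.3425.

\bibitem{NF} B.~Sz.-Nagy and C.~Foia\c{s}, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, 1970.

\end{thebibliography}

\end{document}
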